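\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\hT}{\widehat{T}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\bS}{\mathbf{S}}
\begin{document}

\title{Occupation times for Boole transformations in several variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
To finitely many hyperplanes through the origin of $\R^d$ one can attach a rational map which, like Boole's transformation $x-1/x$, preserves Lebesgue measure. It is indifferent in almost every direction at infinity, and its components of infinite measure are not separated by sets of finite measure. We show that the iterates of every such map have uniformly bounded distortion, and that the map is conservative if and only if $d\le2$. In the plane we compute the return sequence, and prove a Darling-Kac theorem and an analogue of the arcsine law for the occupation times of sectors. In every dimension, the ratio of the times spent on the two sides of a generic hyperplane oscillates between $0$ and $\infty$ almost everywhere.

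\medskip
\noindent 2020 Mathematics Subject Classification: 37A40, 37A50, 60F05

\medskip
\noindent Keywords: infinite invariant measure, Boole's transformation, hyperplane arrangement, Darling-Kac theorem, arcsine law
\end{abstract}
\maketitle

\section{Introduction}

Let $T$ preserve an infinite measure, and write $\bS_n(A):=\sum_{k=0}^{n-1}1_A\circ T^k$. The theory of these occupation times for sets $A$ of infinite measure is modelled on Boole's transformation $x\mapsto x-1/x$ of $\R$, which is conservative and ergodic for Lebesgue measure \cite{AW}. The time it spends on a half-line obeys the arcsine law \cite{T}, and the ratio of the times spent on the two half-lines diverges a.e.\ \cite{ATZ}. These results have been extended to abstract settings and to any finite number of indifferent fixed points (see \cite{TZ}, \cite{SY}, \cite{CMT}, \cite{CS}). In all these papers the components are \emph{dynamically separated}: to get from one to another, an orbit has to pass through a fixed set of finite measure.

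We develop the corresponding theory for the analogues of Boole's map in several variables, where separation fails. Fix $d\ge2$, pairwise non-parallel unit vectors $a_1,\ldots,a_m$ spanning $\R^d$, and weights $\mu_1,\ldots,\mu_m>0$. Put $\ell_j(x):=\langle a_j,x\rangle$, $N:=\sum_j\mu_j$, and
\begin{equation}\label{Eq_T}
Tx:=x-b(x),\qquad b(x):=\sum_{j=1}^m\frac{\mu_j\,a_j}{\ell_j(x)}.
\end{equation}
The hyperplanes $H_j:=\ker\ell_j$ are the \emph{walls}, and the components of their complement are the \emph{chambers}. Aomoto and Forrester \cite{AF} discovered that $T$ maps each chamber onto $\R^d$ and preserves Lebesgue measure $\lambda$. If the $a_j$ are orthonormal, $T$ is a product of one-dimensional maps. We know of no results on the ergodic theory of $T$ in any other case. (Some different maps of Boole type are discussed in \cite{BGPP}.)

\begin{remark}
a) Far from the walls, $T$ is close to the identity, so every direction not contained in a wall is an indifferent fixed point at infinity. An orbit drifts slowly until it comes close to some $H_j$, and is then thrown along $\pm a_j$. The set of points which cross a given wall in one step has infinite measure, so the two sides are not dynamically separated.

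b) Other multidimensional intermittent maps have been studied by inducing away from the indifferent set, see \cite{HV}, \cite{EMV}, \cite{LR}. Unbounded distortion is a well known obstacle there. For periodic systems like the planar Lorentz gas \cite{DSV} one can use a finite measure quotient, which is not available here. Our starting point is that the iterates of \eqref{Eq_T}, although neither conformal nor uniformly expanding, have uniformly bounded distortion (theorem \ref{T_Dist} below).
\end{remark}

\textbf{Recurrence.} For $d=2$ let $\theta_j\in\R/\pi\mathbb{Z}$ be the direction of the line $H_j$, and define
\[
\beta(\theta):=\sum_{j=1}^m\mu_j\cot(\theta-\theta_j).
\]
This function has one zero between any two neighbouring walls. Call these zeros $\phi_1,\ldots,\phi_m\in\R/\pi\mathbb{Z}$, let $\alpha_{ij}\in(0,\pi/2]$ be the angle between the lines of directions $\phi_i$ and $\theta_j$, and set
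\begin{equation}\label{Eq_Kappa}
\kappa:=2\pi N\sum_{i,j=1}^m\frac{\mu_j\,\alpha_{ij}\cot\alpha_{ij}}{|\beta'(\phi_i)|}>0.
\end{equation}
We write $\overset{\mathcal{L}(\lambda)}{\Longrightarrow}$ for convergence in distribution with respect to every probability $\nu\ll\lambda$, and $\hT$ for the transfer operator of $T$ on $L_1(\lambda)$. The first result is a deterministic counterpart of P\'olya's theorem on random walks.

\begin{theorem}[Recurrence and the Darling-Kac law]\label{T_Rec}
Let $T$ be given by \eqref{Eq_T}.
\begin{enumerate}
\item[a)] If $d\ge3$, then $|T^nx|\to\infty$ a.e., so that $T$ is totally dissipative.
\item[b)] If $d=2$, then $T$ is conservative, ergodic and pointwise dual ergodic: for all $f\in L_1(\lambda)$,
\[
\frac{2\kappa}{\log n}\sum_{k=0}^{n-1}\hT^kf\longrightarrow\int f\,d\lambda\quad\text{a.e.}
\]
If $\lambda(E)<\infty$, then $(2\kappa/\log n)\,\bS_n(E)\overset{\mathcal{L}(\lambda)}{\Longrightarrow}\lambda(E)\,\mathcal{E}$, where $\mathcal{E}$ is exponentially distributed with mean one.
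\end{enumerate}
\end{theorem}

\textbf{Distributional convergence for sets of infinite measure.} Consider the rescaled occupation measures
\[
\Xi_n(x):=\frac1n\sum_{k=0}^{n-1}\delta_{T^kx/\sqrt n},
\]
as random elements of the space of probabilities on $\R^d$ with the weak topology. For a cone $A$ with vertex $0$ we have $\Xi_n(A)=\bS_n(A)/n$. A half-space $\{x:\langle v,x\rangle>0\}$ will be called \emph{generic} if $\langle v,a_j\rangle\ne0$ for all $j$.

\begin{theorem}[Distributional limits for sectors]\label{T_Arc}
Let $d=2$. There is a random probability measure $\Xi$ on $\R^2$, with absolutely continuous mean, such that $\Xi_n\overset{\mathcal{L}(\lambda)}{\Longrightarrow}\Xi$. In particular, for any sectors $A_1,\ldots,A_r$ with vertex $0$,
\[
\frac1n\bigl(\bS_n(A_1),\ldots,\bS_n(A_r)\bigr)\overset{\mathcal{L}(\lambda)}{\Longrightarrow}\bigl(\Xi(A_1),\ldots,\Xi(A_r)\bigr).
\]
If $A$ is a generic half-plane, both $0$ and $1$ lie in the support of the law of $\Xi(A)$.
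\end{theorem}

The pointwise behaviour of these occupation times is irregular in every dimension, whether or not $T$ is conservative.

\begin{theorem}[Almost sure divergence for half-spaces]\label{T_Div}
For any $d\ge2$ and any generic half-space $A$,
\[
\varliminf_{n\to\infty}\frac{\bS_n(A)}{\bS_n(A^c)}=0\quad\text{and}\quad\varlimsup_{n\to\infty}\frac{\bS_n(A)}{\bS_n(A^c)}=\infty\qquad\text{a.e.}
\]
\end{theorem}

\begin{example}[Particles with logarithmic attraction]
On the space of $x\in\R^{d+1}$ with $\sum_ix_i=0$, the map
\[
(Tx)_i=x_i-\sum_{j\ne i}\frac1{x_i-x_j}
\]
is of the form \eqref{Eq_T}. It is dissipative for four or more particles. For three particles it is conservative and ergodic, with $\kappa=2\pi^2/\sqrt3$. The frequencies of the six possible orderings then have a joint limit law, while the frequency of $\{x_1>x_2\}$ a.e.\ accumulates at both $0$ and $1$.
\end{example}

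\textbf{Observable measures.} For a.e.\ $x$, the empirical measures of the directions $T^kx/|T^kx|$ do not converge. Indeed, by Fubini's theorem the conclusion of theorem \ref{T_Div} holds at a.e.\ $x$ for a.e.\ $v$, while a limit measure would vanish on $v^\perp$ for a.e.\ $v$. So there is no physical measure on the sphere at infinity. For $d=2$, theorem \ref{T_Arc} shows that the expectations of these empirical measures do converge, to an absolutely continuous measure on the circle. This is a natural measure in the sense of \cite{CMT}.

We have no closed formula for the law of $\Xi$, and we leave open whether theorem \ref{T_Arc} extends to $d\ge3$.

\section{Inverse branches and bounded distortion}

Unless stated otherwise, $C$ and $c$ are positive constants which depend only on $T$. We let $P_j$ be the orthogonal projection onto $H_j$, and discard the null set of points whose orbit meets a wall. Since $\langle x,b(x)\rangle=N$, we have
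\begin{equation}\label{Eq_Basic}
|Tx|^2=|x|^2-2N+|b(x)|^2,\qquad DT(x)=I+\sum_j\frac{\mu_j\,a_ja_j^{\top}}{\ell_j(x)^2}\ge\Bigl(1+\frac c{|x|^2}\Bigr)I.
\end{equation}
On a chamber $Z$, the function $x\mapsto\frac12|x-y|^2-\sum_j\mu_j\log|\ell_j(x)|$ is strictly convex and proper, with gradient $Tx-y$. Hence $T:Z\to\R^d$ is a diffeomorphism. Its inverse $f_Z$ satisfies $0<Df_Z\le I$, so both $f_Z$ and $f_Z-\mathrm{id}$ are $1$-Lipschitz. With $p_Z:=\det Df_Z$,
\[
\hT u=\sum_Zp_Z\cdot u\circ f_Z.
\]
Let $\cK_\Lambda$ be the set of positive functions on $\R^d$ whose logarithm is $\Lambda$-Lipschitz. It is closed under sums and minima. Convolution with the normalized kernels $e^{-\Lambda|x|}$ shows that the probability densities in $\bigcup_\Lambda\cK_\Lambda$ are $L_1$-dense among all probability densities.

\begin{theorem}[Bounded distortion]\label{T_Dist}
There is some $\Lambda_0$ such that the Jacobian of every composition $f_{Z_n}\circ\cdots\circ f_{Z_1}$ belongs to $\cK_{\Lambda_0}$. Consequently $\hT^n\cK_\Lambda\subseteq\cK_{\Lambda+\Lambda_0}$ for all $n$ and $\Lambda$.
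\end{theorem}

The proof rests on a norm adapted to the walls. We obtain it from the fact, due to G\"unt\"urk and Thao \cite{GT}, that trajectories of finitely many orthogonal projections have uniformly bounded length. A proof of the case we need is included.

\begin{lemma}[An adapted norm]\label{L_Norm}
There is a norm $\|\cdot\|$ on $\R^d$ such that for all $\delta\in\R^d$ and $w_1,\ldots,w_m\ge0$,
\[
\Bigl\|\delta+\sum_jw_j\ell_j(\delta)a_j\Bigr\|\ge\|\delta\|+\sum_jw_j|\ell_j(\delta)|.
\]
\end{lemma}

\begin{proof}
Let $\|\delta\|$ be the supremum of $\sum_k|\delta_k-\delta_{k-1}|$ over all finite trajectories $\delta_0=\delta$, $\delta_k=P_{j_k}\delta_{k-1}$. To see that it is finite, let $F_I:=\mathrm{span}\{a_j:j\in I\}$ for $I\subseteq\{1,\ldots,m\}$. We show by induction on $|I|$ that

(i) a product of projections whose set of indices is exactly $I$ has norm at most $\vartheta_I<1$ on $F_I$, and

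(ii) trajectories with indices in $I$ have length at most $C_I|\delta|$.

For (i), consider the shortest initial part of the product which uses all of $I$. It ends with some $j$, and before that uses exactly $I':=I\setminus\{j\}$. Write a unit vector of $F_I$ as $\delta'+\delta''$ with $\delta'\in F_{I'}$ and $\delta''\perp F_{I'}$. As $\ell_j$ is injective on $F_I\cap F_{I'}^\perp$, we have $|\ell_j(\delta'')|\ge c|\delta''|$. Fix a small $\eta>0$. If $|\delta'|\ge\eta$, the projections from $I'$ reduce the squared length of the vector by at least $(1-\vartheta_{I'}^2)\eta^2$. Otherwise $P_j$ reduces it by at least $(c/2-\eta)^2$.

For (ii), cut the trajectory into minimal blocks using all of $I$, and a remainder. By induction, the length of each piece is at most a constant times the size of the $F_I$-component at its start. By (i) these sizes decay geometrically.

Thus $\|\cdot\|$ is a finite supremum of seminorms, and $\|\delta\|\ge|\ell_j(\delta)|+\|P_j\delta\|$ for each $j$. In particular it is a norm. If $\xi$ is a subgradient of it at $\delta$, then $\|P_j\delta\|\ge\|\delta\|-\ell_j(\delta)\ell_j(\xi)$. Hence $\ell_j(\delta)\ell_j(\xi)\ge|\ell_j(\delta)|$ for all $j$, and the subgradient inequality gives the assertion.
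\end{proof}

\begin{proof}[Proof of theorem \ref{T_Dist}]
Take $y_0,\delta_0\in\R^d$ and let $y_k:=f_{Z_k}(y_{k-1})$ and $\delta_k:=Df_{Z_k}(y_{k-1})\delta_{k-1}$. Then $\delta_{k-1}=DT(y_k)\delta_k$, so lemma \ref{L_Norm} gives
\[
\sum_{k=1}^n\sum_j\frac{\mu_j|\ell_j(\delta_k)|}{\ell_j(y_k)^2}\le\|\delta_0\|.
\]
The derivative of $-\log\det DT$ at $y_k$ in the direction $\delta_k$ equals
\[
\sum_j\frac{2\mu_j\ell_j(\delta_k)}{\ell_j(y_k)^3}\,\langle DT(y_k)^{-1}a_j,a_j\rangle.
\]
From $DT\ge I+\mu_ja_ja_j^\top/\ell_j^2$ we get $\langle DT^{-1}a_j,a_j\rangle\le\ell_j^2/(\ell_j^2+\mu_j)\le|\ell_j|/(2\sqrt{\mu_j})$. Summing over $k$, the logarithmic derivative of the Jacobian in the direction $\delta_0$ is at most $\|\delta_0\|\max_j\mu_j^{-1/2}$ in modulus. The second statement follows since the inverse branches are $1$-Lipschitz.
\end{proof}

We shall also need some more precise information on the branches. If $y$ has distance at least $s$ from the walls, then
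\begin{equation}\label{Eq_Own}
|f_Z(y)-y|\le N/s\quad\text{if }y\in Z,\qquad\quad p_Z(y)\le C/s^2\quad\text{if }y\notin Z.
\end{equation}
The first bound holds because $y=f_Z(Ty)$. We call this $f_Z$ the \emph{own branch} at $y$. In the second case $x:=f_Z(y)$ has $|b(x)|=|x-y|\ge s$, so that $|\ell_j(x)|\le N/s$ for some $j$.

The case $u=1$ of the next lemma is the identity of \cite{AF}, which was proved there by residue calculus.

\begin{lemma}[Action on polynomials]\label{L_Poly}
If $u$ is a homogeneous polynomial of degree $k$, then $\hT u-u$ is a sum of homogeneous polynomials of degrees $k-2,k-4,\ldots$. In particular $\hT u=u$ if $k\le1$.
\end{lemma}

\begin{proof}
Regard $T$ as a dominant rational map of $\mathbb{C}^d$. If $Tx=y$, then $\langle\operatorname{Im}y,\operatorname{Im}x\rangle\ge|\operatorname{Im}x|^2$, so real points have only real preimages. Therefore $\hT u$ is the restriction of the rational function $\sum_{Tx=y}u(x)/\det DT(x)$. Pairing $x=y+b(x)$ with $\bar x$ gives $|x|^2\le|x||y|+N$, whence $|x|\le|y|+\sqrt N$. By Cauchy-Schwarz and a change of variables in $\mathbb{C}^d$,
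\[
\int_{|y|<R}|\hT u|^2\le\deg(T)\int_{|x|<R+\sqrt N}|u|^2.
\]
A locally square integrable rational function on $\mathbb{C}^d$ has no poles. So $\hT u$ is a polynomial, and the estimate shows that its degree is at most $k$. By \eqref{Eq_Basic} and \eqref{Eq_Own}, $R^{-k}\hT u(Ry)\to u(y)$ for $y$ off the walls. Finally, $\hT$ commutes with $y\mapsto-y$.
\end{proof}

Thus $\hT$ is the transition operator of the \emph{backward chain} $(X_k)$, which moves from $y$ to $f_Z(y)$ with probability $p_Z(y)$. This chain is a martingale. Taking expectations in $|y|^2=|X_1|^2-2N+|X_1-y|^2$, we find
\begin{equation}\label{Eq_Mart}
\E_y[X_1]=y,\qquad\E_y|X_1-y|^2=N,\qquad|X_1|^2\le|y|^2+2N.
\end{equation}
It drifts away from the walls and occasionally jumps back onto one of them, much like Az\'ema's martingale on the line (cf.\ \cite{Em}).

\begin{lemma}[Jumps of the backward chain]\label{L_Jump}
Let $s$ be sufficiently large.
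\begin{enumerate}
\item[a)] If $|\ell_j(y)|\ge s$ and $|\ell_i(P_jy)|\ge s$ for all $i\ne j$, there is a chamber $Z_j$ with
\[
f_{Z_j}(y)=P_jy+O(s^{-1}),\qquad p_{Z_j}(y)=\frac{\mu_j}{\ell_j(y)^2}\bigl(1+O(s^{-2})\bigr).
\]
\item[b)] If this hypothesis holds for every $j$, then the branches other than the own branch and the $f_{Z_j}$ have total probability $O(s^{-4})$.
\end{enumerate}
\end{lemma}

\begin{proof}
The point $x':=P_jy-\mu_ja_j/\ell_j(y)$ satisfies $Tx'=y+O(s^{-1})$. Let $Z_j$ be its chamber. Then $x:=f_{Z_j}(y)=x'+O(s^{-1})$, so $|\ell_i(x)|\ge s/2$ for $i\neq j$. Now $b(x)=x-y$ gives $\mu_j/\ell_j(x)=-\ell_j(y)+O(s^{-1})$. Since $\det DT(x)=(1+\mu_j/\ell_j(x)^2)(1+O(s^{-2}))$, part a) follows.

In b), the chambers $Z_j$ are distinct, and $Z_j$ contributes $\mu_j+O(s^{-2})$ to $\E_y|X_1-y|^2=N$. The remaining branches thus contribute $O(s^{-2})$, and apart from the own branch each of them moves $y$ by at least $s$.
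\end{proof}

\section{Dissipativity in three and more dimensions}

For reversible Markov chains, transience can be read off from the Dirichlet form (see e.g.\ \cite{Ly}). Bounded distortion allows us to use the same idea for $T$.

\begin{proof}[Proof of theorem \ref{T_Rec} a)]
Fix a probability density $q\in\cK_1$; it is bounded. For $\zeta\in(0,1)$ let
\[
G:=\sum_{k\ge0}\zeta^k\hT^kq,\qquad t:=G(0),\qquad u:=G\wedge t.
\]
We show that $t$ is bounded uniformly in $\zeta$. We have $u\in\cK_{1+\Lambda_0}$, $\zeta\hT u\le u$ and $\int u\,d\lambda\le(1-\zeta)^{-1}$. Hence
\begin{align*}
D:=\int\E_y(u(X_1)-u(y))^2\,dy&=2\int u\,(u-\hT u)\,d\lambda\\
&\le2t\int(u-\zeta\hT u)\,d\lambda\le2t.
\end{align*}

Assume w.l.o.g.\ that $a_1,\ldots,a_d$ is a basis. Choose a compact parallelepiped $Q$, with edges parallel to these vectors, on which none of the nonzero linear forms $\ell_j$ and $\ell_i\circ P_j$, $i\ne j$, vanishes. Take $r>1$ with $\lambda(Q\cap rQ)>0$ and put $Q_k:=r^kQ$. Let $D_k$ be the contribution of $Q_k$ to $D$, so that $\sum_kD_k\le CD$. Let $M_k$ and $\sigma_k$ be the quadratic mean and the standard deviation of $u$ under the uniform distribution on $Q_k$.

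For $k\ge k_0$ and $y\in Q_k$, lemma \ref{L_Jump} and the regularity of $u$ give $p_{Z_j}(y)\ge cr^{-2k}$ and
\[
|u(y)-u(P_jy)|\le2|u(y)-u(f_{Z_j}(y))|+Cr^{-k}u(y).
\]
The function $u\circ P_j$ is constant along $a_j$. By the Efron-Stein inequality, $\sigma_k^2$ is therefore at most the sum over $j\le d$ of the mean squares of $u-u\circ P_j$ on $Q_k$. Thus
\[
\sigma_k\le Cr^{k(1-d/2)}\sqrt{D_k}+Cr^{-k}M_k.
\]
Since $Q_k$ and $Q_{k+1}$ overlap in a fixed proportion, $|M_k-M_{k+1}|\le C(\sigma_k+\sigma_{k+1})$. Increasing $k_0$ if necessary, we obtain
\[
M_k\le(1+Cr^{-k})M_{k+1}+Cr^{k(1-d/2)}\sqrt D\qquad\text{for }k\ge k_0.
\]
Now $M_k\to0$, as $u\in L_2$, and $d\ge3$. Hence $M_{k_0}\le C\sqrt D\le C\sqrt t$. On the other hand $M_{k_0}\ge c\,u(0)=ct$. So $t\le C$.

It follows that $\sum_k\hT^kq$ is locally bounded. For every ball $B$ we thus have $\int q\sum_k1_B\circ T^k\,d\lambda<\infty$, and a.e.\ orbit visits $B$ only finitely often.
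\end{proof}

\section{Almost sure divergence of the ratios}

In this section $d\geq2$ is arbitrary, $x_k:=T^kx$, and $R:=\sqrt n$. In \cite{ATZ}, following Kesten \cite{Ke}, divergence is derived from the fact that a single excursion may outweigh all earlier ones. Here that role is played by a single jump $b(x_k)$.

\begin{theorem}[One jump can dominate]\label{T_One}
Let $A$ be a generic half-space and $K\in\mathbb{N}$. There is some $c(A,K)>0$ such that every probability $\nu$ with a density in $\bigcup_\Lambda\cK_\Lambda$ satisfies
\[
\varliminf_{n\to\infty}\nu\bigl(\{x_k\in A\text{ for }n\le k\le Kn\}\bigr)\ge c(A,K).
\]
\end{theorem}

It is essential that the bound does not depend on $\Lambda$. We prepare the proof with two lemmas, the first of which is deterministic.

\begin{lemma}[Small jumps do not accumulate]\label{L_Conf}
There is some $C_1$ such that if $n\le D^2$ and $|b(x_k)|\le D$ for all $k<n$, then $|x_k-x_0|\le C_1D$ for all $k\le n$.
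\end{lemma}

\begin{proof}
We prove by induction on $|I|$ that a bound $C_ID$ holds for all sequences with $n\le D^2$, steps of length at most $D$, and
\[
x_{k+1}=x_k-\sum_{j\in I}\frac{\mu_ja_j}{\ell_j(x_k)}+e_k,\qquad\sum_k|e_k|\le D.
\]
The component orthogonal to $F_I$ moves by at most $D$. Let $B$ be large, and suppose that the $F_I$-component has size at least $BD$ at some time $k_0$. Then $|\ell_j(x_{k_0})|\ge cBD$ for some $j\in I$. As long as $|\ell_j(x_k)|\ge D$, the $j$th terms add up to at most $\mu_jD$ and can be absorbed in the $e_k$. By induction, with $(1+\mu_j)D$ in place of $D$, the sequence stays within $C'D$ of $x_{k_0}$ up to and including the first later time at which $|\ell_j|<D$. If $cB>C'+1$, there is no such time. So the $F_I$-component is smaller than $BD$ up to some moment, and from then on the sequence moves by at most $C'D$.
\end{proof}

Next we count large jumps. Fix $\Lambda$, let $\nu$ have density $q\in\cK_\Lambda$, and put
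\[
G:=\sum_{k=0}^{n-1}\hT^kq\in\cK_{\Lambda+\Lambda_0},\qquad\Gamma:=\frac1R\sum_j\mu_j\int_{H_j}G(z)\,dz<\infty.
\]
Then $\int\bS_n(E)\,d\nu=\int_EG\,d\lambda$ for any set $E$. Below, $o(1)$ refers to $n\to\infty$ and is uniform in $q\in\cK_\Lambda$, while $C$ and $c$ do not depend on $\Lambda$.

Call $x$ \emph{$j$-simple} if $|\ell_j(x)|\le R^{-3/4}$ and $|\ell_i(P_jx)|\ge R^{-1/2}$ for all $i\ne j$, and \emph{simple} if this holds for some $j$. For large $R$ this $j$ is unique. On the $j$-simple points we use the coordinates $z:=P_jx$ and $t:=-\mu_j/\ell_j(x)$, in which
\begin{equation}\label{Eq_Simple}
Tx=z+ta_j+O(\sqrt R),\qquad G(x)\,dx=(1+o(1))\,\mu_jG(z)\,dz\,\frac{dt}{t^2}.
\end{equation}
By regularity of $G$, the part of $H_j$ on which $|\ell_i|<R^{-1/2}$ for some $i\ne j$ carries a proportion $o(1)$ of $\int_{H_j}G$. Moreover, $|b(x)|\ge\alpha R$ forces $|\ell_j(x)|\le N/(\alpha R)$ for some $j$. For fixed $\alpha>0$, the non-simple points with $|b|\ge\alpha R$ therefore have $G$-measure $o(1)\Gamma$, and
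\begin{equation}\label{Eq_Count}
\int\bS_n(\{|b|\ge\alpha R\})\,d\nu=\Bigl(\frac2\alpha+o(1)\Bigr)\Gamma.
\end{equation}

\begin{lemma}[Local time at the walls]\label{L_Local}
We have $\Gamma\le C$ for $n\ge n_0(\Lambda)$, and $\Gamma\ge c$ for $n\ge n_0(q)$.
\end{lemma}

\begin{proof}
(i) We shall choose constants $1=\alpha_1>\ldots>\alpha_{d+1}>0$ with $(C_1+2)\alpha_{i+1}\le\alpha_i$. Write $D_i:=\alpha_iR$. Call $x$ \emph{bad} if there is some $i\le d$ such that $|b(x)|\ge D_i$ and one of the following holds:
\begin{itemize}
\item $x$ is not simple;
\item $x$ is $j$-simple, and $|\ell_l(Tx)|<(C_1+2)D_{i+1}$ for some $l$ with $\langle a_l,a_j\rangle\ne0$.
\end{itemize}
For given $z$, the second condition confines $t$ to a set of length $CD_{i+1}$ on which $|t|\ge D_i/2$. The bad points thus have $G$-measure at most $(C\sum_i\alpha_{i+1}\alpha_i^{-2}+o(1))\Gamma$. Choose the $\alpha_i$ so that this is at most $\Gamma/(2m+1)$ for large $n$.

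\emph{Claim.} Let $k<k'\le k+D_{d+1}^2$. If $x_k$ and $x_{k'}$ are $j$-simple for the same $j$, and $|b|\ge R$ at both, then one of $x_k,\ldots,x_{k'}$ is bad.

Suppose not. We construct times $k=k_1<k_2<\ldots<k'$ and indices $j=j_1,j_2,\ldots$ with the following properties. The vectors $a_{j_1},\ldots,a_{j_i}$ are orthogonal, and $x_{k_i+1}$ has distance at least $(C_1+2)D_{i+1}$ from all walls with index in
\[
I_i:=\{l:\langle a_l,a_{j_h}\rangle\ne0\text{ for some }h\le i\}.
\]
For $i=1$ this holds since $x_k$ is not bad. Given $k_i$, let $k_{i+1}\le k'$ be the next time at which $|b|\ge D_{i+1}$. By lemma \ref{L_Conf}, $x_{k_{i+1}}$ has distance at least $2D_{i+1}$ from the walls of $I_i$.

If $i<d$, this point is not bad, hence $j_{i+1}$-simple for some $j_{i+1}\notin I_i$. In particular $k_{i+1}\ne k'$, as $j\in I_i$. Its image has the required distance from every $H_l$ with $\langle a_l,a_{j_{i+1}}\rangle\ne0$. The distances from the other walls of $I_i$ change by only $O(\sqrt R)$, by \eqref{Eq_Simple}. This completes the step.

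If $i=d$, then $I_d$ contains all indices. This is absurd, because $x_{k_{d+1}}$ lies within $N/D_{d+1}$ of some wall. The claim is proved.

Apply the claim to consecutive $j$-simple points with $|b|\ge R$, for each $j$. This gives
\[
\bS_n(\{|b|\ge R\})\le m(1+\alpha_{d+1}^{-2})+(2m+1)\,\bS_n(\{\text{bad}\}).
\]
Integrating and using \eqref{Eq_Count}, we get $(2+o(1))\Gamma\le C+\Gamma$, which is the upper bound.

(ii) By \eqref{Eq_Basic}, $\sum_{k<n}|b(x_k)|^2\ge2Nn-|x_0|^2$. For large $n$ it follows that
\[
cn\le\int(|b|^2\wedge n)\,G\,d\lambda\le\sum_j\int\Bigl(\frac{N^2}{\ell_j^2}\wedge n\Bigr)G\,d\lambda.
\]
The regions $|\ell_j|>B$ contribute at most $mN^2n/B^2$, which is below $cn/2$ for a suitable constant $B$. The regions $|\ell_j|\le(\Lambda+\Lambda_0)^{-1}$, on which $G\le e\,G\circ P_j$, contribute at most $Cn\Gamma$. The rest contributes at most $C(\Lambda)R\Gamma=o(n)\Gamma$. The lower bound follows.
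\end{proof}

Together with \eqref{Eq_Count} and lemma \ref{L_Conf}, the upper bound shows that for $M\ge1$,
\begin{equation}\label{Eq_Tight}
\varlimsup_{n\to\infty}\nu\Bigl(\Bigl\{\max_{k\le n}|x_k-x_0|>C_1M\sqrt n\Bigr\}\Bigr)\le\frac CM.
\end{equation}
By approximation this holds for every probability $\nu\ll\lambda$.

\begin{proof}[Proof of theorem \ref{T_One}]
Let $A=\{\langle v,\cdot\rangle>0\}$ with $|v|=1$, put $B:=(2C_1+3)/\min_j|\langle v,a_j\rangle|$, and take $M\ge\sqrt K$. Call a time $k<Kn$ \emph{large} if $|b(x_k)|\ge MR$. Call it \emph{favourable} if $k<n$ and $x_k$ is $j$-simple, for some $j$, with $|t|\ge BMR$ and $t\langle v,a_j\rangle>0$. Favourable times are large.

Suppose that $|x_0|\le MR$, that there is exactly one large time, and that it is favourable. Applying lemma \ref{L_Conf} before and after this time, we get for $n\le k\le Kn$
\[
\langle v,x_k\rangle\ge(2C_1+3)MR-O(\sqrt R)-2C_1MR-MR>0.
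\]
It remains to estimate the probability of this situation.

By \eqref{Eq_Simple} and lemma \ref{L_Local}, the expected number of favourable times is $(1+o(1))\Gamma/(BM)\ge c/(BM)$. To count pairs of large times, let $\psi(s):=1\wedge e^{s-MR}$ and
\[
u:=\sum_{k<Kn}\hT\bigl(\psi(|b|)\,\hT^kq\bigr).
\]
As $b\circ f_Z=f_Z-\mathrm{id}$ is $1$-Lipschitz, $u\in\cK_{\Lambda+2\Lambda_0+1}$. We now use \eqref{Eq_Count} and lemma \ref{L_Local}, with $Kn$ in place of $n$, twice. Applied to $q$ they give, for large $n$,
\[
\int u\,d\lambda\le\int\bS_{Kn}(\{|b|\ge MR/2\})\,d\nu+Kne^{-MR/2}\le C\sqrt K/M.
\]
Applied to $u/\int u\,d\lambda$ they show that the expected number of pairs of large times is at most
\[
\int u\cdot\bS_{Kn}(\{|b|\ge MR\})\,d\lambda\le CK/M^2.
\]
The number of favourable times minus twice the number of such pairs is at most the indicator of the event that there is exactly one large time and it is favourable. So the lower limit in the theorem is at least $c/(BM)-CK/M^2$. This is positive for some $M$ depending only on $T$, $A$ and $K$.
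\end{proof}

\begin{proof}[Proof of theorem \ref{T_Div}]
Let $E_K:=\{\varlimsup_n\bS_n(A)/n\ge1-1/K\}$. By theorem \ref{T_One} and Fatou's lemma, $\nu(E_K)\ge c(A,K)$ for an $L_1$-dense set of probabilities $\nu\ll\lambda$, and hence for all of them. So the complement of $E_K$ is null, for every $K$. The same applies to $-A$.
\end{proof}

\section{A potential for the planar transfer operator}

From now on $d=2$, and $(r,\theta)$ are polar coordinates. Lemma \ref{L_Jump} suggests that far from the origin $\hT-I$ is close to the operator
\begin{equation}\label{Eq_Gen}
\cG u:=\langle b,\nabla u\rangle+\sum_j\mu_j\frac{u\circ P_j-u}{\ell_j^2}=\operatorname{div}J_u,\qquad J_u:=\sum_j\mu_j\frac{u-u\circ P_j}{\ell_j}\,a_j.
\end{equation}
Multiplied by $r$, the radial and angular components of $J_u$ are
\begin{equation}\label{Eq_Comp}
\sum_j\mu_j(u-u\circ P_j)\qquad\text{and}\qquad\sum_j\mu_j\cot(\theta-\theta_j)\,(u-u\circ P_j).
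\end{equation}
We can write down a fundamental solution of $\cG$. Let $W:=\log r+h(\theta)$, where
\begin{equation}\label{Eq_h}
\beta(\theta)h(\theta):=\eta+\sum_j\mu_j\cot(\theta-\theta_j)\bigl(h_j+\log|\cos(\theta-\theta_j)|\bigr).
\end{equation}
The right-hand side is extended by continuity where a cosine vanishes, and the constants $\eta,h_1,\ldots,h_m$ are chosen to make it vanish at $\phi_1,\ldots,\phi_m$. This is possible. Indeed, after multiplication by $\prod_j\sin(\theta-\theta_j)$, the $m+1$ independent functions $1$ and $\cot(\theta-\theta_j)$ become a basis of the forms of degree $m$ in $(\cos\theta,\sin\theta)$, and such forms can take arbitrary values in $m$ distinct directions.

Call a direction \emph{special} if it is parallel or perpendicular to a wall, and \emph{singular} if it is special and a zero of $\beta$. Away from the special directions, $h$ is analytic. Near a special direction $\theta_*$ we read off from \eqref{Eq_h} that, with $s:=\theta-\theta_*$,
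\begin{equation}\label{Eq_Local}
h=h^0(s)+h^1(s)\log|s|,\qquad
\begin{cases}
h^1(s)=O(s^2)&\text{if $\theta_*$ is a wall,}\\
h^1(0)>0&\text{if $\theta_*$ is singular,}\\
h^1(s)=O(s)&\text{otherwise,}
\end{cases}
\end{equation}
where $h^0,h^1$ are analytic. In particular $h$ is bounded above, and bounded below away from the singular directions.

We also have $h(\theta_j)=h_j$, so that $W\circ P_j=\log r+h_j+\log|\cos(\theta-\theta_j)|$. For $u=W$ the first expression in \eqref{Eq_Comp} therefore depends only on $\theta$, and the second equals $\eta$. Hence $\cG W=0$ off the special rays.

\begin{theorem}[The potential]\label{T_Pot}
The function $g:=\hT W-W$ is integrable, and $\int g\,d\lambda=\kappa$. Moreover, there are $V,\gamma\in L_1(\lambda)$ such that, with $V_R:=V(\cdot/R)$,
\begin{equation}\label{Eq_Cohom}
\bigl\|g-(\hT V_R-V_R)-R^{-2}\gamma(\cdot/R)\bigr\|_1\longrightarrow0\qquad\text{as }R\to\infty.
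\end{equation}
\end{theorem}

So, up to a coboundary of controlled size, the fixed function $g$ can be replaced by one which is spread out over an arbitrarily large scale.

Define the rescaled operator by $\hT_Ru(y):=\E_{Ry}[u(X_1/R)]$. It is the transfer operator of $x\mapsto x-R^{-2}b(x)$. Fix a smooth radial function $\chi$ which vanishes for $r\le1/2$ and equals $1$ for $r\ge1$, and let $U:=\chi W$ and $V:=W-U$.

\begin{lemma}[Approximating the generator]\label{L_Gen}
Let $u\in\{W,U\}$ and $B>1$. As $R\to\infty$,
\[
\int_{1/B\le|y|\le B}\bigl|R^2(\hT_Ru-u)-\cG u\bigr|\,dy=O(R^{-1/4}\log R).
\]
\end{lemma}

\begin{proof}
Constants may depend on $B$. We write $x=f_Z(Ry)/R$ for the rescaled preimages of $y$, all of which lie in a fixed disc. By \eqref{Eq_Local}, $e^{c|u|}$ is locally integrable, so for subsets $E$ of this disc
\begin{equation}\label{Eq_Ent}
\int_E|u|\,d\lambda\le C\lambda(E)\log(2+1/\lambda(E)).
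\end{equation}
We shall apply this as follows. If some branches are selected at each $y$, the integral of the sum of $p_Z(Ry)|u(x)|$ over them is $\int_E|u|\,d\lambda$, where $\lambda(E)$ is the integral of their total probability. Put $\varepsilon:=R^{-1/4}$.

(i) Suppose first that $y$ makes an angle of at least $\varepsilon$ with all special directions. Then lemma \ref{L_Jump} b) applies to $Ry$ with $s=c\varepsilon R$. Within distance $c\varepsilon$ of $y$ we have $|\nabla u|\le C/\varepsilon$ and $|\nabla^2u|\le C/\varepsilon^2$. The first bound also holds within $c\varepsilon$ of each $P_jy$, and $|u|\le C\log R$ at all these points.

The own branch has probability $1-O(R^{-2}\varepsilon^{-2})$, and
\[
R^2(x-y)=b(x)=b(y)+O(R^{-2}\varepsilon^{-3}).
\]
It contributes $\langle b,\nabla u\rangle+O(R^{-2}\varepsilon^{-4})$ to $R^2(\hT_Ru-u)$. The branch $Z_j$ has $x=P_jy+O(R^{-2}\varepsilon^{-1})$ and contributes
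\[
\mu_j(u\circ P_j-u)/\ell_j^2+O(R^{-2}\varepsilon^{-4}\log R).
\]
The other branches have total probability $O(R^{-3})$, and we apply \eqref{Eq_Ent} to them. Altogether, this region contributes $O(R^{-1}\log R)$ to the integral.

(ii) The remaining $y$ form a set of measure $O(\varepsilon)$. There $|\cG u|\le C\log(1/|\theta-\theta_*|)$ by \eqref{Eq_Local}. To see this, use Taylor's formula along $a_j$ if $\theta_*=\theta_j$, and $\beta(\theta_*)=0$ if $\theta_*$ is singular. So it suffices to show that $|\hT_Ru-u|$ has integral $O(\varepsilon R^{-2}\log R)$ over this set.

Fix a small $\delta>0$, and call a branch \emph{far} if $|x-y|>\delta$ and \emph{near} otherwise. By \eqref{Eq_Mart}, $x-y$ has mean zero and mean square $NR^{-2}$. The far branches thus have total probability $O(R^{-2})$, and \eqref{Eq_Ent} gives the required bound for them. For the near branches there are three cases.

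If $\theta_*$ is a wall, $\nabla u$ has modulus of continuity $Ct\log(1/t)$ near $y$, so that
\[
|u(x)-u(y)-\langle\nabla u(y),x-y\rangle|\le C(|x-y|^2+R^{-2})\log R.
\]
The right-hand side has mean $O(R^{-2}\log R)$. The weighted sum of the linear terms over the near branches is minus that over the far branches, hence $O(R^{-2})$.

If $\theta_*$ is not a wall, only the own branch is near, and $|x-y|=O(R^{-2})$. If $\theta_*$ is not singular, $u$ has modulus of continuity $Ct\log(1/t)$, which is enough.

Finally, if $\theta_*$ is singular, the angular component of $b$ is $\beta/r=O(\theta-\theta_*)$. So $\theta-\theta_*$ changes by a factor $1+O(R^{-2})$, and $|u(x)-u(y)|\le CR^{-2}(1+|W(y)|)$. We conclude by \eqref{Eq_Ent}.
\end{proof}

\begin{proof}[Proof of theorem \ref{T_Pot}]
(i) The function $g$ is locally integrable, since $W$ is and bounded sets have bounded preimages. As $W(Ry)=W(y)+\log R$, lemma \ref{L_Gen} gives
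\[
\int_{R\le|y|\le2R}|g|\,dy=\int_{1\le|y|\le2}R^2|\hT_RW-W|\,dy=O(R^{-1/4}\log R).
\]
Summing over dyadic $R$ shows that $g\in L_1$.

(ii) Let $\gamma:=\cG U$. We claim that $R^2(\hT_RU-U)\to\gamma$ in $L_1(\lambda)$. Both sides vanish on $\{|y|\le1/4\}$ for large $R$, and lemma \ref{L_Gen} covers any annulus. On $\{|y|\ge B\}$, with $B\ge2$, we have
\[
\hT_RU-U=(\hT_RW-W)-\hT_RV.
\]
After multiplication by $R^2$, the first term has norm $\int_{|y|\ge BR}|g|\to0$. The norm of $\hT_RV$ on this set is at most the integral of $|V|$ over the points within $2N/(BR^2)$ of a wall, which is $O(B^{-1}R^{-2})$. As $B$ is arbitrary, this proves the claim, including the integrability of $\gamma$.

Since $W=\log R+U(\cdot/R)+V_R$, we have $g=(\hT_RU-U)(\cdot/R)+\hT V_R-V_R$. This yields \eqref{Eq_Cohom}, and also $\int g\,d\lambda=\int\gamma\,d\lambda$.

(iii) By \eqref{Eq_Comp} and \eqref{Eq_Local}, the angular component of $J_U$ is continuous across the special rays. We may therefore apply the divergence theorem to $J_U$ on the disc of radius $B$. The integral of $V\circ P_j$ with respect to $d\theta$ over its boundary is $O(1/B)$. Letting $B\to\infty$ we obtain
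\[
\int\gamma\,d\lambda=\int_0^{2\pi}\Bigl(Nh-\sum_j\mu_jk_j\Bigr)d\theta,\qquad k_j(\theta):=h_j+\log|\cos(\theta-\theta_j)|.
\]
The functions $1/\beta$ and $\cot(\theta-\theta_j)/\beta$ are rational in $e^{2i\theta}$, with at most simple poles at the $\phi_l$ and no others. Comparing residues and the limits as $\operatorname{Im}\theta\to\pm\infty$, we get
\[
\frac1{\beta(\theta)}=-\sum_l\frac{\cot(\theta-\phi_l)}{|\beta'(\phi_l)|},\qquad
\frac{\mu_j\cot(\theta-\theta_j)}{\beta(\theta)}=\frac{\mu_j}N-\sum_l\rho_{lj}\cot(\theta-\phi_l),
\]
with $\rho_{lj}:=\mu_j\cot(\phi_l-\theta_j)/|\beta'(\phi_l)|$. By \eqref{Eq_h}, therefore,
\[
Nh-\sum_j\mu_jk_j=-N\sum_l\cot(\theta-\phi_l)\Bigl(\frac\eta{|\beta'(\phi_l)|}+\sum_j\rho_{lj}k_j\Bigr).
\]
We integrate termwise, taking principal values. Constants drop out, and $\rho_{lj}=0$ if $\alpha_{lj}=\pi/2$. From $\log|2\cos t|=\sum_{k\geq1}(-1)^{k+1}k^{-1}\cos2kt$ and $\int_0^\pi\cot t\,\sin2kt\,dt=\pi$ we find
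\[
\mathrm{p.v.}\int_0^\pi\cot t\,\log|\cos(t+\alpha)|\,dt=-\pi\alpha\qquad\text{for }|\alpha|<\pi/2.
\]
This gives exactly \eqref{Eq_Kappa}.
\end{proof}

\section{Application to occupation times in the plane}

We now derive theorems \ref{T_Rec} b) and \ref{T_Arc} from theorem \ref{T_Pot}. Three standard results will be used (see sections 1.3, 2.2 and 3.7 of \cite{A}).
\begin{itemize}
\item $T$ is conservative if $\sum_k\hT^k|f|=\infty$ a.e.\ for some $f\in L_1$.
\item (Hurewicz) If $T$ is conservative, $f\in L_1$, and $q>0$ is a probability density, then $\sum_{k<n}\hT^kf/\sum_{k<n}\hT^kq$ converges a.e.\ to the conditional expectation, under $q\,d\lambda$, of $f/q$ given the invariant sets.
\item (Darling-Kac) If $T$ is pointwise dual ergodic with a slowly varying return sequence $(A_n)$, then $\bS_n(E)/A_n\overset{\mathcal{L}(\lambda)}{\Longrightarrow}\lambda(E)\,\mathcal{E}$ whenever $\lambda(E)<\infty$.
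\end{itemize}

\begin{lemma}[Reaching high potential]\label{L_Reach}
Let $y\in\R^2$ and $\varepsilon\in(0,1/2)$. With probability tending to $1$, the backward chain started at $y$ satisfies $W(X_k)\ge(\frac12-\varepsilon)\log n$ for some $k\le n$.
\end{lemma}

\begin{proof}
Let $\tau_\rho$ be the first time at which $|X_k|\ge\rho$. By \eqref{Eq_Mart}, $|X_k|^2-Nk$ is a martingale. For large $\rho$ we thus have $|X_{\tau_\rho}|\le\rho+1$ and $\E_y[\tau_\rho]\le C\rho^2$.

Conditionally on the past up to $\tau_\rho$, the chain has probability at least $c$ of visiting $\{W\ge\log\rho-C\}$ during $[\tau_\rho,\tau_{2\rho})$. This is trivial unless $X_{\tau_\rho}$ lies in a small fixed sector around a singular ray. In that case choose a wall $H_j$ which is not perpendicular to the ray. If the chain follows its own branch for $c'\rho^2$ steps, with $c'$ small, it stays in a slightly larger sector and in $\{\rho/2<r<2\rho\}$. By \eqref{Eq_Own} and lemma \ref{L_Jump} a), at each of these steps it leaves the own branch with probability at most $C/\rho^2$, and moves to within $O(1/\rho)$ of $P_jX_k$ with probability at least $c/\rho^2$. At such a point $W\ge\log\rho-C$, as required.

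Apply this to all $\rho=2^i$ between $n^{1/2-\varepsilon/2}$ and $n^{1/2-\varepsilon/4}$. The number of these trials tends to infinity, and with probability tending to $1$ all of them are completed by time $n$.
\end{proof}

\begin{proof}[Proof of theorem \ref{T_Rec} b)]
(i) Let $W^*:=W\vee(-C\log(2+r))$. If $C$ is large enough, \eqref{Eq_Local} shows that $W^*-W\in L_1$. So $g^*:=\hT W^*-W^*$ is integrable, with integral $\kappa$. Let $\sigma$ be the minimum of $n$ and the first $k$ with $W(X_k)\ge(\frac12-\varepsilon)\log n$. As $|X_\sigma|^2\le|y|^2+2Nn$, lemma \ref{L_Reach} gives
\begin{equation}\label{Eq_Lower}
\E_y[W^*(X_\sigma)]\ge\bigl(\tfrac12-\varepsilon-o(1)\bigr)\log n.
\end{equation}
On the other hand, for any finite-valued function $w$,
\begin{equation}\label{Eq_Dynkin}
\E_y[w(X_\sigma)]-w(y)=\E_y\sum_{k<\sigma}(\hT w-w)(X_k)\le\sum_{k<n}\hT^k(\hT w-w)^+(y).
\end{equation}
Taking $w=W^*$, we see that $\sum_k\hT^k|g^*|=\infty$ everywhere. Thus $T$ is conservative.

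(ii) Let $q,q'\in\cK_\Lambda$ be probability densities. By theorem \ref{T_Dist}, the ratios $\sum_{k<n}\hT^kq'/\sum_{k<n}\hT^kq$ have uniformly Lipschitz logarithms. Their Hurewicz limit therefore has a version $\varphi$ with Lipschitz logarithm. By invariance and continuity, $\varphi\circ f_Z=\varphi$ everywhere. According to \eqref{Eq_Basic} and \eqref{Eq_Mart},
\[
\|Df_Z^n(y)\|_{\mathrm{op}}\le\prod_{k=1}^n\Bigl(1+\frac c{|y|^2+2Nk}\Bigr)^{-1}\longrightarrow0
\]
locally uniformly. Hence $\varphi$ is constant, and so equal to $1$. This means that $\int_Eq\,d\lambda=\int_Eq'\,d\lambda$ for every invariant set $E$. Since such densities are dense, $T$ is ergodic. By the Hahn-Banach theorem it follows that
\begin{equation}\label{Eq_Dense}
\{\hT u-u:u\in L_1\cap L_\infty\}\text{ is dense in }\Bigl\{f\in L_1:\int f\,d\lambda=0\Bigr\}.
\end{equation}

(iii) Put $G_n:=\sum_{k<n}\hT^kq$. As $h$ is bounded above,
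\[
\sum_{k<n}\hT^kg^*(y)=\E_y[W^*(X_n)]-W^*(y)\le\tfrac12\log n+O(1).
\]
Hurewicz's theorem gives $\varlimsup G_n/\log n\le1/(2\kappa)$ a.e.

For the converse, use \eqref{Eq_Dense} to choose a bounded $u$ for which $w:=W^*+u$ satisfies $\|\hT w-w-\kappa q\|_1<\varepsilon$. Then $\int(\hT w-w)^+d\lambda\le\kappa+\varepsilon$. By \eqref{Eq_Lower}, \eqref{Eq_Dynkin} and Hurewicz's theorem,
\[
\varliminf_{n\to\infty}\frac{G_n}{\log n}\ge\frac{1/2-\varepsilon}{\kappa+\varepsilon}\qquad\text{a.e.}
\]
So $G_n\sim(\log n)/(2\kappa)$ a.e. The remaining assertions follow from the theorems of Hurewicz and Darling-Kac.
\end{proof}

\begin{proof}[Proof of theorem \ref{T_Arc}]
By \eqref{Eq_Tight}, the laws of $(\Xi_n)$ are tight under every $\nu\ll\lambda$. To prove convergence it therefore suffices to fix $\varphi_1,\ldots,\varphi_r\in C_c(\R^2)$ and to show that the integrals of
\[
\Psi_n:=\prod_{i=1}^r\Xi_n(\varphi_i)
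\]
with respect to $\nu$ have a limit which does not depend on $\nu$. The $\Psi_n$ are uniformly bounded, and $|\Psi_n\circ T-\Psi_n|\le C/n$, where $C$ now also depends on $r$ and the sup norms of the $\varphi_i$. Hence
\begin{equation}\label{Eq_Inv}
\Bigl|\int\Psi_n\,(\hT u-u)\,d\lambda\Bigr|\le\frac Cn\|u\|_1\qquad\text{for }u\in L_1.
\end{equation}
As usual for strong distributional convergence (cf.\ section 3.6 of \cite{A}), this allows us to change the initial density. By \eqref{Eq_Dense} and \eqref{Eq_Inv}, $\kappa\int\Psi_n\,d\nu-\int\Psi_ng\,d\lambda\to0$. So we only have to show that $\int\Psi_ng\,d\lambda$ converges.

(i) We first treat initial densities which are spread out on the scale $R:=\sqrt n$. We claim that
\begin{equation}\label{Eq_Diffuse}
\lim_{n\to\infty}\int\Psi_n(x)\,R^{-2}f(x/R)\,dx\quad\text{exists for every }f\in L_1.
\end{equation}
We may assume that $f\in C_c$. By lemma \ref{L_Poly}, on the polynomials of any bounded degree we have $\hT_R=I+n^{-1}\cG_0+O(n^{-2})$ for a fixed linear map $\cG_0$. So $\hT_R^{\,k}\to e^{t\cG_0}$ on that space if $k/n\to t$. For the chain started at $Ry$, all mixed moments of finitely many variables $X_k/R$, with each $k/n$ convergent, therefore converge. These variables are bounded by \eqref{Eq_Mart}, so their joint laws converge as well.

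For $k_1\le\ldots\le k_r$, duality gives
\begin{multline*}
\int R^{-2}f(x/R)\prod_i\varphi_i(T^{k_i}x/R)\,dx\\
=\int\E_{Ry}\Bigl[f(X_{k_r}/R)\prod_i\varphi_i(X_{k_r-k_i}/R)\Bigr]dy.
\end{multline*}
The integrand on the right is bounded and vanishes off the support of $\varphi_r$. So this expression converges if $k_i=[t_in]$, and the same holds for any other ordering of the $t_i$. Integration over $(t_1,\ldots,t_r)\in[0,1)^r$ proves \eqref{Eq_Diffuse}.

(ii) Now apply \eqref{Eq_Cohom} on the scale $\varepsilon R$. We have $\|V_{\varepsilon R}\|_1=\varepsilon^2n\|V\|_1$. With $\gamma_\varepsilon:=\varepsilon^{-2}\gamma(\cdot/\varepsilon)$, \eqref{Eq_Inv} thus yields
\begin{equation}\label{Eq_Compare}
\varlimsup_{n\to\infty}\Bigl|\int\Psi_ng\,d\lambda-\int\Psi_n(x)\,R^{-2}\gamma_\varepsilon(x/R)\,dx\Bigr|\le C\varepsilon^2.
\end{equation}
The second integral converges by \eqref{Eq_Diffuse}, and $\varepsilon$ is arbitrary. Hence the first one converges too, and $\Xi_n\overset{\mathcal{L}(\lambda)}{\Longrightarrow}\Xi$ for some $\Xi$.

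(iii) Take $r=1$ and $0\le\varphi\le1$ in \eqref{Eq_Compare}. Since $\lambda$ is invariant, for all $\varepsilon,M>0$ we get
\[
\kappa\,\E[\Xi(\varphi)]\le C\varepsilon^2+\int(|\gamma_\varepsilon|-M)^+d\lambda+M\int\varphi\,d\lambda,
\]
with $C$ independent of $\varphi$. So the mean of $\Xi$ is absolutely continuous. In particular, $\Xi$ a.s.\ vanishes on the boundary of a given sector, which implies the joint convergence of the $\bS_n(A_i)/n$.

Finally, let $A$ be a generic half-plane. By theorem \ref{T_One} and the portmanteau theorem, $\Pr[\Xi(A)\ge1-1/K]\ge c(A,K)>0$ for every $K$. The same holds for $-A$, and so the support of the law of $\Xi(A)$ contains both $1$ and $0$.
\end{proof}

\begin{thebibliography}{BGPP}

\bibitem[A]{A} J. Aaronson, \emph{An Introduction to Infinite Ergodic Theory}, Amer. Math. Soc., 1997.

\bibitem[ATZ]{ATZ} J. Aaronson, M. Thaler, R. Zweim\"uller, \emph{Occupation times of sets of infinite measure for ergodic transformations}, Ergodic Theory Dynam. Systems 25 (2005), 959--976.

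\bibitem[AW]{AW} R. L. Adler, B. Weiss, \emph{The ergodic infinite measure preserving transformation of Boole}, Israel J. Math. 16 (1973), 263--278.

\bibitem[AF]{AF} K. Aomoto, P. J. Forrester, \emph{On a Jacobian identity associated with real hyperplane arrangements}, Compositio Math. 121 (2000), 263--295.

\bibitem[BGPP]{BGPP} D. Blackmore, J. Golenia, Y. A. Prykarpatsky, A. K. Prykarpatsky, \emph{Invariant measures for discrete dynamical systems and ergodic properties of generalized Boole type transformations}, arXiv:1210.1746.

\bibitem[CMT]{CMT} D. Coates, I. Melbourne, A. Talebi, \emph{Natural measures and statistical properties of non-statistical maps with multiple neutral fixed points}, arXiv:2407.07286.

\bibitem[CS]{CS} D. Coates, T. I. Schindler, \emph{Almost sure behaviour of empirical measures for intermittent maps whose return time distribution is 1-regularly varying}, arXiv:2611.15955.

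\bibitem[DSV]{DSV} D. Dolgopyat, D. Sz\'asz, T. Varj\'u, \emph{Recurrence properties of planar Lorentz process}, Duke Math. J. 142 (2008), 241--281.

\bibitem[Em]{Em} M. \'Emery, \emph{On the Az\'ema martingales}, S\'eminaire de Probabilit\'es XXIII, Lecture Notes in Math. 1372, Springer, 1989, 66--87.

\bibitem[EMV]{EMV} P. Eslami, I. Melbourne, S. Vaienti, \emph{Sharp statistical properties for a family of multidimensional nonMarkovian nonconformal intermittent maps}, Adv. Math. 388 (2021).

\bibitem[GT]{GT} C. S. G\"unt\"urk, N. T. Thao, \emph{Unrestricted iterations of relaxed projections in Hilbert space: regularity, absolute convergence, and statistics of displacements}, arXiv:1901.07516.

\bibitem[HV]{HV} H. Hu, S. Vaienti, \emph{Absolutely continuous invariant measures for non-uniformly expanding maps}, Ergodic Theory Dynam. Systems 29 (2009), 1185--1215.

\bibitem[Ke]{Ke} H. Kesten, \emph{The limit points of a normalized random walk}, Ann. Math. Statist. 41 (1970), 1173--1205.

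\bibitem[LR]{LR} S. Luzzatto, R. Rizwanullah, \emph{Doubly intermittent singular skew products}, arXiv:2611.31490.

\bibitem[Ly]{Ly} T. Lyons, \emph{A simple criterion for transience of a reversible Markov chain}, Ann. Probab. 11 (1983), 393--402.

\bibitem[SY]{SY} T. Sera, K. Yano, \emph{Multiray generalization of the arcsine laws for occupation times of infinite ergodic transformations}, Trans. Amer. Math. Soc. 372 (2019), 3191--3209.

\bibitem[T]{T} M. Thaler, \emph{A limit theorem for sojourns near indifferent fixed points of one-dimensional maps}, Ergodic Theory Dynam. Systems 22 (2002), 1289--1312.

\bibitem[TZ]{TZ} M. Thaler, R. Zweim\"uller, \emph{Distributional limit theorems in infinite ergodic theory}, Probab. Theory Related Fields 135 (2006), 15--52.

\end{thebibliography}
\end{document}
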